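\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title[Infinite rank of $\pi_j(\Symp)$]{Whitehead products and infinite rank of $\pi_j(\Symp)$ on blowups of Calabi--Yau surfaces}
\author{Claude}
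\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\tilde X$ be a K\"ahler blowup of a $K3$ surface with irrational K\"ahler class, at one or more points and with arbitrary sizes. We prove that the kernel of $\pi_j(\Symp(\tilde X))\to\pi_j(\Diff(\tilde X))$ has infinite rank for every $j\ge2$. The same holds for a complex two-torus blown up at two or more points, except possibly for odd $j$ when there are exactly two blowups and they have equal size.
\end{abstract}
\maketitle

\section{Introduction}

For a closed symplectic $4$-manifold $(M,\omega)$, the groups
\[
K_j(M,\omega)=\Ker\bigl(\pi_j(\Symp(M,\omega))\to\pi_j(\Diff(M))\bigr)
\]
record the families of symplectomorphisms that are smoothly trivial. Kronheimer \cite{Kr} found nonzero elements of these groups with family Seiberg--Witten theory. Sheridan and Smith \cite{SS} and Smirnov \cite{Sm1,Sm2} showed that $K_0$ can be infinitely generated; see also \cite{ME}. K\k{e}dra \cite{Ke} and Pinsonnault \cite{Pi} showed that $\bigoplus_j\pi_j(\Symp)$ has infinite rank for many small blowups. Their classes come from the homotopy groups of a simply connected manifold, and have finite rank in each degree.

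The closest result to ours is due to Du \cite{Du}. Let $X$ be a $K3$ surface or a complex two-torus $T^4$, let $\tilde X$ be its blowup at $n$ distinct points, and let $\tilde\omega$ be a K\"ahler form on $\tilde X$. Write
\[
[\tilde\omega]=\kappa-\sum_{i=1}^n\lambda_ie_i,\qquad\kappa\in H^2(X;\R),
\]
where the $e_i$ are the exceptional classes. Du assumes that $\kappa$ is orthogonal to no nonzero integral class, and that all $\lambda_i$ equal a number $\lambda$ with $2n\lambda<\sqrt{\kappa^2}$. Using $\Z_2$-valued invariants, Du proves that $K_j$ is infinitely generated for even $j$ with $2\le j\le2n$ in the $K3$ case and $2\le j\le2n-2$ in the torus case.

We call $\kappa$ \emph{irrational} if it is not a real multiple of an integral class. This is weaker than Du's condition on $\kappa$.

\begin{introthm}\label{thm:main}
Let $\tilde\omega$ be any K\"ahler form on $\tilde X$ for which $\kappa$ is irrational. Then $K_j(\tilde X,\tilde\omega)\otimes\Q$ is infinite dimensional in each of the following cases:
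\begin{enumerate}
\item $X$ is a $K3$ surface, $n\ge1$ and $j\ge2$;
\item $X=T^4$, $n\ge3$ and $j\ge2$;
\item $X=T^4$, $n=2$, $j\ge2$, and either $\lambda_1\ne\lambda_2$ or $j$ is even.
\end{enumerate}
\end{introthm}

Thus the degree is no longer bounded in terms of $n$, and odd degrees occur. The groups have infinite rank, and the sizes are unrestricted. We do not decide the case $j=1$, nor that of odd $j$ for two equal blowups of $T^4$.

We outline the proof. View $\tilde X$ as a blowup of a surface $Y$ along symplectic balls, and let $\cE$ be the space of positions of the largest of these balls. As in \cite{Kr,Sm1,Sm2,Du}, there are infinitely many classes $\delta$ that are represented by a curve only along a hypersurface of periods. Each gives a sphere $\alpha_\delta\in\pi_3(\cE)$, which links the locus where the centre of the ball lies on the curve. Moving the centre along a sphere in $Y$ gives another class $\beta$. We study the iterated Whitehead products
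\[
[\beta,[\beta,\dots,[\beta,\alpha_\delta]\dots]]\in\pi_*(\cE).
\]
We detect them by the family of holomorphic curves through the centre, regarded as a cycle in a space of maps to $Y$. A family of balls with trivial blowup comes from $\pi_*(\Symp(Y))$, so its Whitehead product with $\beta$ vanishes. Hence independence of the products in one degree gives independence of their blowups in the preceding degree. No gauge theory is used.

The main difficulty is that a $K3$ surface with irrational class has spherical classes of arbitrarily small area. These bubble in families, and a nodal curve has no preferred place in the mapping space. We therefore define the invariant by a Hamiltonian perturbation of the Cauchy--Riemann equation, using only complex structures that have no curves at all.

Several ingredients are borrowed. Curve counts in families were applied to $\Symp$ in \cite{LO,Bu}. Evaluation in a mapping space goes back to McDuff \cite{Mc1}, and was formulated for classes of minimal area by Smith and Ward \cite{SW}. Our perturbed equation is of the type introduced by Hofer and Viterbo \cite{HV}; Floer theory was applied to families of balls in Liouville domains in \cite{BC}. Surfaces without curves were used to embed balls in \cite{LMS,EV}. The vanishing of Whitehead products on orbit classes is Gottlieb's observation \cite{Go}.

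\textbf{Section 2} collects the K\"ahler geometry. \textbf{Section 3} defines the invariants of families of balls. \textbf{Section 4} builds the families and proves Theorem~\ref{thm:main}.

\section{K\"ahler classes, periods, and parameter spaces of blowups}\label{sec:kahler}

Put $\Lambda=H^2(X;\Z)$, identify classes with their Poincar\'e duals, and order the sizes so that $\lambda_1\ge\dots\ge\lambda_n$. We use two standard facts.

First, a real $(1,1)$-class on a compact K\"ahler surface is K\"ahler if and only if it lies in the positive cone and is positive on every curve \cite{DP}. In particular a K\"ahler class remains K\"ahler after a blowdown, so $\kappa$ is K\"ahler.

Second, in a family of compact surfaces, a class that stays of type $(1,1)$ is K\"ahler over an open set of parameters \cite{KS}. By convexity, K\"ahler forms in that class can be chosen smoothly over this set.

\subsection{Admissible classes and their periods}

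\begin{lem}\label{lem:plane}
A nonzero alternating bilinear map from $\Lambda_\Q\times\Lambda_\Q$ to a rational vector space is nonzero on some totally isotropic plane.
\end{lem}
\begin{proof}
The bivectors of such planes span a nonzero $SO(\Lambda_\Q)$-invariant subspace of $\bigwedge^2\Lambda_\Q$. This group is Zariski dense in $SO(\Lambda_\C)$, which acts irreducibly on $\bigwedge^2\Lambda_\C$ in ranks $6$ and $22$. So the bivectors span everything.
\end{proof}

\begin{defi}
A class $\delta\in\Lambda$ is \emph{admissible} if $\kappa\cdot\delta>0$, $\Lambda\cap(\R\kappa+\R\delta)=\Z\delta$, and $\delta^2=-2$ for a $K3$ surface or $\delta^2=0$ for a torus.
\end{defi}

\begin{lem}\label{lem:dense}
The areas $\kappa\cdot\delta$ of admissible classes are dense in $(0,\infty)$.
\end{lem}
\begin{proof}
Since $\kappa$ is irrational, the map $(f,f')\mapsto(\kappa\cdot f)\wedge(\kappa\cdot f')\in\bigwedge^2_\Q\R$ is nonzero. Lemma~\ref{lem:plane} gives a primitive isotropic sublattice $\Z f_1\oplus\Z f_2$ for which $\kappa\cdot f_1$ and $\kappa\cdot f_2$ are independent over $\Q$. It lies in a sum of two hyperbolic planes. The orthogonal complement of that sum contains a third hyperbolic plane, and hence a primitive class $\delta_0$ of the required square. The classes $\delta=\delta_0+p_1f_1+p_2f_2$, $p_i\in\Z$, are primitive, have the same square, and have dense areas.

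If $\Lambda\cap(\R\kappa+\R\delta)\ne\Z\delta$, then $\delta$ lies in a rational plane containing $\kappa$. There is at most one such plane. The corresponding $(p_1,p_2)$ lie on a line, so their areas form a discrete set, which we discard.
\end{proof}

Consider the points $[\sigma]\in\mathbb P(\Lambda_\C)$ with $\sigma^2=0$, $\sigma\cdot\bar\sigma>0$ and $\sigma\cdot\kappa=0$. For $f\in\Lambda$ let $H_f=\{\sigma\cdot f=0\}$. In the $K3$ case remove those $H_f$ with $f^2=-2$ and $\kappa\cdot f=0$. Let $\cM$ be the component containing the period of $X$. It carries a holomorphic family of marked surfaces $X_u$, with period $u$, on which $\kappa$ is K\"ahler \cite[\S7]{Sm1}, \cite[\S7]{Sm2}.

As $\kappa$ is irrational, $H_f$ is a proper analytic subset for every $f\ne0$. Therefore
\[
\cM^\circ=\cM\setminus\bigcup_{f\ne0}H_f
\]
is dense and path connected. For $u\in\cM^\circ$ the surface $X_u$ contains no curves.

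If $\delta$ is admissible, then $\R\kappa+\R\delta$ has signature $(1,1)$. So $H_\delta\cap\cM$ is nonempty, and a very general point $u_\delta$ of it has $\NS(X_{u_\delta})=\Z\delta$. The curves on such a surface are described in \cite[\S\S4.1--4.2]{Du}. A $K3$ surface has just one irreducible curve, a smooth rational curve of class $\delta$. On a torus the irreducible curves are the fibres of a quotient map to an elliptic curve, and they have class $\delta$.

\subsection{Parameter spaces}

Fix an integer $0\le m<n$. Let $\cP$ be the manifold of tuples $q=(u,x_1,\dots,x_n)$ as follows. The period $u$ lies in $\cM$. The points $x_1,\dots,x_m\in X_u$ are distinct, and $Y_q$ denotes the blowup at them. The points $x_{m+1},\dots,x_n\in Y_q$ are distinct, and $\tilde X_q$ denotes the blowup of $Y_q$ at them.

Let $\cP^+\subset\cP$ be the open set where $[\tilde\omega]$ is K\"ahler on $\tilde X_q$. Over $\cP^+$ the class $\kappa_Y=\kappa-\sum_{i\le m}\lambda_ie_i$ is K\"ahler on $Y_q$. Let $\cP^\circ$ be the set where $u\in\cM^\circ$ and no $x_i$ with $i>m$ lies on an exceptional curve of $Y_q$.

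\begin{lem}\label{lem:connected}
We have $\cP^\circ\subset\cP^+$. For $q\in\cP^+$, every K\"ahler form on $\tilde X_q$ in the class $[\tilde\omega]$ is symplectomorphic to $\tilde\omega$.
\end{lem}
\begin{proof}
Over $\cP^\circ$ the only irreducible curves have classes $e_i$, which gives the inclusion. Since $\cP^\circ$ is dense and path connected, the open set $\cP^+$ is path connected. Now apply Moser's theorem.
\end{proof}

\subsection{K\"ahler balls}

On $\C^2$ put $\rho=\pi|z|^2$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. The standard form is $dd^c\rho$, and $B(\lambda)=\{\rho\le\lambda\}$ is the ball of capacity $\lambda$. We need a family version of the blowdown of \cite{MP}, which we prove by the standard gluing of potentials.

\begin{lem}\label{lem:balls}
Let $Y_w$ be a compact family of K\"ahler surfaces with distinct marked points $x_i(w)$. Let $\Omega_w$ be K\"ahler forms on the blowups, of class $\kappa_Y-\sum\lambda_i'e_i$, and let $\lambda_i<\lambda_i'$. Then there are K\"ahler forms $\omega_w$ of class $\kappa_Y$, and disjoint holomorphic symplectic embeddings of neighbourhoods of $B(\lambda_i)$ in $(Y_w,\omega_w)$ centred at $x_i(w)$. They depend smoothly on $w$, the embeddings being taken modulo $U(2)$. The balls lie in arbitrarily small neighbourhoods of the points, outside which $\omega_w=\Omega_w$.
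\end{lem}
\begin{proof}
We treat one point $x$ and drop the indices. All constants are uniform in $w$. Choose a Hermitian metric on $T_xY$ and a holomorphic chart with values in $T_xY$ whose derivative at $x$ is the identity. These are convex choices, so they can be made smoothly in $w$. On a small punctured coordinate ball $U$ we have $\Omega=dd^c\Psi$ with $\Psi=\lambda'\log\rho+O(1)$.

Take $\lambda<\lambda''<\lambda'$. Choose a strictly plurisubharmonic function $F(\rho)$ on $\C^2$ that equals $\rho$ near $B(\lambda)$ and satisfies $F=\lambda''\log(1+\rho)+O(1)$. Put
\[
F_\varepsilon=F(\rho/\varepsilon^2)+\lambda''\log\varepsilon^2-c=\lambda''\log(\rho+\varepsilon^2)-c+O(1).
\]
For large $c$ we have $F_\varepsilon<\Psi-1$ near $\partial U$ for all $\varepsilon\le1$. For small $\varepsilon$ we then have $F_\varepsilon>\Psi+1$ on $\{\rho\le\varepsilon^2\lambda'\}$. Replace $\Psi$ by the regularized maximum of $\Psi$ and $F_\varepsilon$. The embedding is $z\mapsto\varepsilon z$.
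\end{proof}

The symplectic blowup along these balls is the complex blowup with a K\"ahler form of class $\kappa_Y-\sum\lambda_ie_i$ \cite{MP}. This identification is $U(2)$-equivariant, so it holds in families.

\section{Mapping space invariants of families of balls}\label{sec:inv}

\subsection{Setting and statement}

Let $(Y,\omega)$ be a closed connected symplectic $4$-manifold, and let $B\subset Y$ be a symplectically embedded copy of $B(\mu)$ with centre $x_0$. Let $\cE$ be the component of $B$ in the space of symplectic embeddings $B(\mu)\to Y$ modulo $U(2)$. Let $\cJ$ be the space of compatible almost complex structures, and fix $J_0\in\cJ$ that is standard on $B$. Fix $A\in H_2(Y;\Z)$ with
\[
0<a:=\omega(A)<\mu .
\]
We work under one of two hypotheses.
\begin{enumerate}
\item[(S)] We have $c_1(A)=0$, and $J_0$ is integrable with no compact curves. We are given a closed oriented surface $\Sigma\subset Y\setminus B$ that meets no closed analytic curve in $Y\setminus B$ of area at most $\mu$.
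\item[(T)] We have $c_1(A)=-1$, there is no $J_0$-curve of class $A$, and $\omega$ takes no value in $(0,a]$ on $\pi_2(Y)$. The group $\pi_1(Y)$ is free abelian, and we are given an injection $\Z^2\to\pi_1(Y)$.
\end{enumerate}
In case (S) the domain of our curves is $S=S^2$. In case (T) it is $S=\R^2/\Z^2$ with a variable translation-invariant complex structure, and maps must induce the given injection. Let $\cB$ be the space of based maps $S\to(Y,x_0)$.

Let $k\ge3$ and $I=[0,1]$. Represent $\gamma\in\pi_k(\cE)$ by a smooth family of balls $\varphi_{b,y}$, $(b,y)\in I^{k-1}\times I$, equal to $B$ near $\partial I^k$.

\begin{defi}
A \emph{filling} of $\gamma$ is a smooth family $(J_w,x_w)\in\cJ\times Y$, where $w=(b,y,\eta)\in I^{k+1}$, with two properties. It equals $(J_0,x_0)$ when $\eta=0$ or $(b,y)\in\partial I^k$. When $\eta=1$, the structure $J_w$ is standard on $\varphi_{b,y}$, and $x_w$ is the centre of that ball.

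Let $\widehat M$ be the space of pairs $(w,v)$, where $v:S\to Y$ is $J_w$-holomorphic of class $A$ and sends the base point to $x_w$. The filling is \emph{regular} if:
\begin{enumerate}
\item no $J_w$ has a nonconstant sphere of area less than $a$;
\item $\widehat M$ is cut out transversally;
\item for a closed, possibly empty, manifold $M$, we have $\widehat M=M$ in case (T), and $\widehat M=M\times\Aff(\C)$ in case (S), where $\Aff(\C)$ acts by based reparametrizations.
\end{enumerate}
Dragging the base point of $v$ along the path $x_{b,y,\eta'}$, $0\le\eta'\le\eta$, defines a map $\ev:\widehat M\to\cB$.
\end{defi}

\begin{prop}\label{prop:inv}
There is a homomorphism $I_A:\pi_k(\cE)\to H_*(\cB;\Q)$ such that, for every regular filling of $\gamma$,
\[
I_A(\gamma)=\begin{cases}
\pm\ev_*[M]&\text{in case (T)},\\
\pm(A\cdot\Sigma)\,\ev_*[M\times S^1]&\text{in case (S)}.
\end{cases}
\]
Here $S^1\subset\Aff(\C)$ is the group of rotations.
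\end{prop}

The proof occupies the rest of this section. We begin with three remarks.

\emph{Euler classes.} Consider a smooth oriented Fredholm section over a Hilbert manifold, whose zero set is compact and misses the boundary. It has an Euler class in the homology of any neighbourhood of the zero set. This class is represented by the zeros of a small generic perturbation. It is invariant under homotopies whose total zero set is compact and misses the boundary \cite{Br,CMS}. Our sections linearize to real Cauchy--Riemann operators, up to finitely many parameters and constraints, and carry the usual orientations.

\emph{Lifts.} By isotopy extension there is a smooth family $g_{b,y}\in\Symp(Y)$ carrying $B$ to $\varphi_{b,y}$, with $g_{b,y}=\mathrm{id}$ if $y=0$ or $b\in\partial I^{k-1}$. Then $g_{b,1}$ acts on $B$ by an element of $U(2)$. Any two pairs $(\varphi,g)$ representing $\gamma$ are homotopic.

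\emph{Fixing the centre.} Given a filling, choose $h_w\in\Symp(Y)$ with $h_w(x_0)=x_w$, equal to the identity when $\eta=0$ or $(b,y)\in\partial I^k$. Pull back the balls, structures and curves by $h_w$. This changes neither $\gamma$ nor the homotopy class of $\ev$. So in proving the formula we assume that $x_w\equiv x_0$. Then every $g_{b,y}$ fixes $x_0$, and $v\mapsto g_{b,y}\circ v$ is homotopic to the identity of $\cB$, continuously in $(b,y)$.

\subsection{Curves of genus one}

\begin{proof}[Proof of Proposition~\ref{prop:inv} in case (T)]
Choose structures $J_{b,y,\eta}$ as in the definition of a filling; the points $x_w$ are not needed here. The choice exists and is unique up to homotopy, because $\cJ$ and the subspace of structures standard on a given ball are contractible. Consider the based maps $v:S\to Y$ of class $A$ that are holomorphic for some $g_{b,y}^*J_{b,y,\eta}$.

There are none over the face $\eta=1$, since a closed curve through the centre of a standard ball has area at least $\mu$. There are none over the other faces, where the structures are conjugate to $J_0$.

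The solution space is compact. To see this, give the domain its flat metric of area one, and let $|\cdot|_S$ be the resulting norm on $\Z^2$. A loop of class $\mathbf n\in\Z^2$ has image of length at least $\varepsilon|\mathbf n|$ for a uniform $\varepsilon>0$, because $\Z^2$ injects into $H_1(Y;\R)$. Integrating over parallel geodesics and using Cauchy--Schwarz gives
\[
\varepsilon^2|\mathbf n|^2\le Ca\,|\mathbf n|_S^2 .
\]
Quadratic forms of determinant one with such a lower bound form a compact set, so the domain does not degenerate. No sphere can bubble off, by the hypothesis on $\pi_2(Y)$.

Let $I_A(\gamma)$ be the image of the Euler class in $H_*(\cB;\Q)$. It is independent of the choices, and additive under concatenation in the first coordinate of $b$. For a regular filling with fixed centre, $v\mapsto g_{b,y}\circ v$ identifies the solution space with $M$.
\end{proof}

\subsection{A perturbed equation for spheres}

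Assume (S). Choose $a<h_0<r<\mu$. Let $H:Y\to[0,h_0]$ vanish outside $B$, and on $B$ be a smooth function of $\rho$ with
\[
H=h_0\text{ near }\rho=0,\qquad H=0\text{ for }\rho\ge r,\qquad-1<dH/d\rho\le0 .
\]
Define $X_H$ by $\omega(X_H,\cdot)=dH$. The flow of $\rho$ has period one. So for $\tau\in I$, all $1$-periodic orbits of $\tau H$ are constant.

Write $S^2=(\R\times\R/\Z)\cup\{\pm\infty\}$, with coordinates $(s,t)$ and base point $-\infty$. For a path $J_s\in\cJ$ that is constant near each end, consider
\begin{equation}\label{eq:floer}
\partial_sv+J_s(v)\bigl(\partial_tv-\tau X_H(v)\bigr)=0 .
\end{equation}
The energy $E(v)$ of a solution is the integral of
\begin{equation}\label{eq:density}
|\partial_sv|^2=\omega(\partial_sv,\partial_tv)+\tau\,\partial_s(H\circ v).
\end{equation}
Suppose that a solution has finite energy and bounded gradient. Then every sequence $s_\nu\to\pm\infty$ has a subsequence along which $v(s_\nu,\cdot)$ converges in $C^1$ to a $1$-periodic orbit, hence to a constant.

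\begin{lem}\label{lem:mono}
Suppose that every $J_s$ is standard on $B$. Let $v$ be a nonconstant solution of \eqref{eq:floer} with finite energy and bounded gradient, which tends to $x_0$ as $s\to-\infty$. Then $E(v)\ge r-\tau h_0$.
\end{lem}
\begin{proof}
Put $\theta=d^c\log\rho$. On $B\setminus\{x_0\}$ we have $\omega=d(\rho\theta)$, and $d\theta$ is pulled back from an area form on $\mathbb{CP}^1$. Let $f$ be smooth and nondecreasing, with $f=r$ on $[0,r]$ and $f(\rho)=\rho$ near $\mu$. Extend $\vartheta=(f(\rho)-\rho)\theta$ by zero to $Y\setminus\{x_0\}$, and set $\omega'=\omega+d\vartheta$.

We claim that $v^*\omega'\ge0$. Where $\rho\le r$, we have $\omega'=r\,d\theta$, and the projection of $v$ to $\mathbb{CP}^1$ is holomorphic because $X_H$ is tangent to the Hopf circles. Elsewhere $v$ is holomorphic and $\omega'$ is nonnegative on complex lines.

Near $v^{-1}(x_0)$, including the point $-\infty$, the map $v$ is holomorphic. So these points are isolated and have positive multiplicity. If the loop $v(s_1,\cdot)$ misses $x_0$, then Stokes' theorem gives
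\[
0\le\int_{s\le s_1}v^*\omega'\le\int_{s\le s_1}v^*\omega+\int_{s=s_1}v^*\vartheta-r .
\]
Suppose that some sequence of loops $v(s_\nu,\cdot)$, $s_\nu\to+\infty$, converges to a point other than $x_0$. Then the boundary term tends to zero, and \eqref{eq:density} together with $H\ge0$ gives the result. Otherwise $v$ tends to $x_0$ at $+\infty$ and extends over $S^2$. The same computation, with no boundary term, gives $E(v)\ge r$.
\end{proof}

A \emph{datum} is a triple $(J_s,g,\tau)$, with $g\in\Symp(Y)$ and $\tau\in I$, such that
\[
J_s=J_0\text{ for }s\le0,\qquad J_s=g^*J_0\text{ for }s\ge1,\qquad\tau H\circ g=\tau H .
\]
A \emph{solution} for this datum is a map $v:S^2\to Y$ of class $A$ that satisfies \eqref{eq:floer} and
\begin{equation}\label{eq:constraints}
v(-\infty)=x_0,\qquad g(v(+\infty))\in\Sigma .
\end{equation}
For any continuous map satisfying \eqref{eq:constraints}, the term $\tau X_H(v)$ vanishes near both poles. Thus, as in \cite{HV}, the solutions are the zeros of a smooth Fredholm section over a manifold of $W^{2,2}$ maps on $S^2$. By \eqref{eq:density}, each solution has
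\begin{equation}\label{eq:energy}
E(v)=a-\tau h_0 .
\end{equation}
In particular there are no solutions when $\tau=1$. By Lemma~\ref{lem:mono}, there are also none when every $J_s$ is standard on $B$.

\begin{lem}\label{lem:compact}
Consider a compact family of data, each satisfying one of the following:
\begin{enumerate}
\item no $J_s$ has a nonconstant sphere;
\item $g(x_0)=x_0$, and no $J_s$ has a nonconstant sphere of area less than $a$.
\end{enumerate}
Then the space of all solutions for this family is compact.
\end{lem}
\begin{proof}
Let $v_\nu$ be solutions for a convergent sequence of data. Since $J_0$ has no spheres, their gradients in the cylindrical metric are uniformly bounded for $s\notin[-1,2]$.

\emph{The end $-\infty$.} Let $U$ be a small closed ball about $x_0$, near which $H$ is constant. Suppose that the first value $s_\nu$ at which $v_\nu$ meets $\partial U$ tends to $-\infty$. The translates $v_\nu(\cdot+s_\nu,\cdot)$ are $J_0$-holomorphic on the disc $\{s\le0\}$. A subsequence converges on compact subsets of $S^2\setminus\{+\infty\}$ to a solution $v$ of \eqref{eq:floer} with $J_s\equiv J_0$. It satisfies $v(-\infty)=x_0$, meets $\partial U$, and has $E(v)\le a-\tau h_0$. This contradicts Lemma~\ref{lem:mono}.

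\emph{The end $+\infty$.} For $s\ge1$ the maps $g_\nu\circ v_\nu$ solve \eqref{eq:floer} with $J_s\equiv J_0$. Let $U'$ be a closed neighbourhood of $\Sigma$ disjoint from $B$. Suppose that the last value of $s$ at which these maps meet $\partial U'$ tends to $+\infty$. As before, translates converge on $S^2\setminus\{-\infty\}$ to a solution $v$. It has $v(+\infty)\in\Sigma$ and $E(v)\le a$, and it is nonconstant near $+\infty$.

If $v(s,\cdot)$ does not approach $B$ uniformly as $s\to-\infty$, then a sequence of these loops converges to a point outside $B$. The annuli between them have energy tending to zero. By monotonicity for holomorphic curves they stay near that point, so $v$ extends holomorphically over $-\infty$. In either case $v:v^{-1}(Y\setminus B)\to Y\setminus B$ is proper and holomorphic. The image of the component containing $+\infty$ is a closed analytic curve of area at most $a$ that meets $\Sigma$. This contradicts (S).

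\emph{Bubbles.} We have shown that $\tau_\nu X_H(v_\nu)$ vanishes on fixed neighbourhoods of the poles. So Gromov compactness for perturbed equations on $S^2$ applies \cite[Chapter~8]{MS}, and it remains to exclude bubbles. None can form at a pole, or under condition (1). Under condition (2), a bubble uses all of the energy \eqref{eq:energy}. This forces $\tau=0$ and makes the principal component constant. That component still satisfies \eqref{eq:constraints}, which is impossible because $g(x_0)=x_0\notin\Sigma$.
\end{proof}

\subsection{Definition and evaluation of the invariant for spheres}

\begin{proof}[Proof of Proposition~\ref{prop:inv} in case (S)]
Fix a smooth nondecreasing function $\chi:\R\to I$, with $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge1$.

\emph{Step 1: the definition.} For $b\in I^{k-1}$ consider the data
\begin{align*}
\mathfrak d^-(b,\eta)&=\bigl(g_{b,(1+\eta)\chi(s)}^*J_0,\ g_{b,1+\eta},\ 0\bigr),&&-1\le\eta\le0,\\
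\mathfrak d^+(b,\tau)&=\bigl(g_{b,\chi(s)}^*J_0,\ g_{b,1},\ \tau\bigr),&&0\le\tau\le1 .
\end{align*}
They agree at $\eta=\tau=0$. After reparametrizing near this joint, they form a smooth family over a $k$-cube. All structures that occur are conjugate to $J_0$, so the solution space is compact by Lemma~\ref{lem:compact}. There are no solutions on the boundary, where either $\tau=1$ or $J_s\equiv J_0$.

Let $I_A(\gamma)$ be the image of the Euler class in $H_*(\cB;\Q)$. The same argument applies to homotopies of $(\varphi,g)$, so this is well defined. It is additive under concatenation in $b$.

\emph{Step 2: removing the Hamiltonian.} Take a regular filling with fixed centre. The data
\[
\bigl(g_{b,\chi(s)}^*J_{b,\chi(s),\eta},\ g_{b,1},\ \tau\bigr),\qquad(\tau,\eta)\in I^2,
\]
satisfy condition (2) of Lemma~\ref{lem:compact}. They have no solutions if $\tau=1$, $\eta=1$ or $b\in\partial I^{k-1}$. So we may replace $\mathfrak d^+$, which is the edge $\eta=0$ of this square, by the edge $\tau=0$. Define
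\[
(J'_{b,y,\eta},\,g'_{b,\eta})=\begin{cases}
(g_{b,(1+\eta)y}^*J_0,\ g_{b,1+\eta}),&-1\le\eta\le0,\\
(g_{b,y}^*J_{b,y,\eta},\ g_{b,1}),&0\le\eta\le1 .
\end{cases}
\]
Then $I_A(\gamma)$ is given by the Euler class for the data $(J'_{b,\chi(s),\eta},g'_{b,\eta},0)$.

\emph{Step 3: removing the dependence on $s$.} Introduce a new unknown $y\in I$. For $\varepsilon\in I$, consider the tuples $(b,y,\eta,v)$ that satisfy \eqref{eq:constraints} with $g=g'_{b,\eta}$, together with
\begin{equation}\label{eq:freeze}
\partial_sv+J'_{b,\,\varepsilon\chi(s)+(1-\varepsilon)y,\,\eta}\,\partial_tv=0,
\qquad y=\frac1a\int_{S^2}\chi\,v^*\omega .
\end{equation}
For $\varepsilon=1$ the second equation merely determines $y$, and we recover the problem of Step~2.

There are no solutions on the boundary. For $\eta=\pm1$ or $b\in\partial I^{k-1}$, all the structures are standard on $B$, and Lemma~\ref{lem:mono} applies. Also $0<y<1$, since $v^*\omega$ is nonnegative and, by unique continuation, positive on a dense set.

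The total solution space is compact. A bubble would carry the whole area $a$, so the principal component would be constant. Since $g'_{b,\eta}(x_0)=x_0\notin\Sigma$, the constraints force the bubble to form at a pole. The second equation then shows that the limit of $y$ is the value of $\chi$ at that pole. So the bubble is holomorphic for $J'_{b,0,\eta}$ or $J'_{b,1,\eta}$. Both are conjugate to $J_0$, a contradiction.

\emph{Step 4: the count.} We may therefore set $\varepsilon=0$. The map $v\mapsto g_{b,y}\circ v$ identifies the based solutions of the first equation of \eqref{eq:freeze} with the regular space $\widehat M=M\times\Aff(\C)$. Translation in $s$ changes the integral in the second equation with nonzero derivative, through all values in $(0,1)$. So that equation selects one point, transversally, in each translation orbit.

The space of orbits is $M\times S^1\times\C$, where the last factor is the position of $+\infty$ on the curve. The constraint at $+\infty$ intersects the curve with a surface that is homologous to $\Sigma$ and misses $x_0$. It therefore cuts out a compact cycle of degree $\pm A\cdot\Sigma$ over $M\times S^1$. This is the stated formula.
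\end{proof}

\section{Linking families, Whitehead products, and the proof of the main theorem}\label{sec:proof}

In Sections \ref{sec:families}--\ref{sec:end} we treat three cases, with the following values of $m$ and of an integer $p$.
\begin{enumerate}
\item[(a)] $X$ is a $K3$ surface. Put $m=0$ and $p=2$.
\item[(b)] $X=T^4$ and the sizes are not all equal. Put $m=\#\{i:\lambda_i=\lambda_1\}$ and $p=2$.
\item[(c)] $X=T^4$, $n\ge2$ and the sizes are equal. Put $m=1$ and $p=3$.
\end{enumerate}
Set $\mu=\lambda_{m+1}$, and write $x=x_{m+1}$ for the point that will move.

Fix $N\ge1$. By Lemma~\ref{lem:dense} there are admissible classes $\delta_1,\dots,\delta_N$ with strictly increasing areas, lying in $(0,\mu)$ in case (a) and in $(\lambda_1,\lambda_1+\mu)$ otherwise. Put $A_i=\delta_i$ in case (a), and $A_i=\delta_i-e_1$ otherwise. Then $0<\kappa_Y\cdot A_i<\mu$.

\subsection{The families}\label{sec:families}

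For each $i$ we define a map from a $4$-cell $Q_i=D\times D'$ to $\cP$, modelled on the transverse discs of \cite{Du}. Let $D\subset\cM$ be a small holomorphic disc transverse to $H_{\delta_i}$ at its centre $u_{\delta_i}$, which we denote by $0$. Choose the points $x_l(u)$, $l\ne m+1$, holomorphically in $u\in D$, subject to the following conditions at $u=0$.
\begin{itemize}
\item In case (a), they miss the rational curve, which we call $C_i$.
\item In cases (b) and (c), they lie over distinct fibres of the elliptic fibration. We let $C_i$ be the proper transform of the fibre through $x_1$.
\end{itemize}
Choose $x=x(u,z)$ holomorphically so that $x(0,\cdot)$ is a small disc meeting $C_i$ only at $z=0$, and transversally there. This disc is to miss the other points and the exceptional curves. For a torus it is also to miss the fibres through the $x_l$ with $l\ne1,m+1$.

The K\"ahler criterion shows that $\{0\}\times\partial D'$ lies in $\cP^+$. Indeed, in case (a) no point lies on $C_i$. For a torus each fibre contains at most one point, and $\kappa\cdot\delta_i>\lambda_1$. Now shrink $D$ so that:
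\begin{enumerate}
\item[(i)] $D\times\partial D'$ lies in $\cP^+$, and hence $\kappa_Y$ is K\"ahler over all of $Q_i$;
\item[(ii)] $D$ meets $H_{\delta_i}$ only at $0$, and misses $H_{\delta_j}$ for $j\ne i$;
\item[(iii)] in case (a), $X_u$ has no curve of area at most $\mu$ for $u\ne0$;
\item[(iv)] $\partial D\subset\cM^\circ$.
\end{enumerate}
To arrange (iii), note that curves of bounded area over $u_\nu\to0$ have, along a subsequence, a constant class. That class lies in $\NS(X_{u_{\delta_i}})=\Z\delta_i$, so $u_\nu=0$ by (ii). To arrange (iv), note that $D\setminus\cM^\circ$ is countable. By (i), (iv) and Lemma~\ref{lem:connected}, the sphere $\partial Q_i$ maps to $\cP^+$.

Next we define a $p$-sphere in $\cP^+$. Fix a period in $\cM^\circ$ and general points $x_l$, $l\ne m+1$. Let $x$ run along a map $\beta:S^p\to Y_q$ that misses $x_{m+2},\dots,x_n$, chosen as follows.
\begin{itemize}
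\item In case (a), $\beta$ represents a class that is linearly independent of each $\delta_i$.
\item In case (b), $\beta$ parametrizes the exceptional curve $E_1$. The new curve of class $e_1-e_{m+1}$ has area $\lambda_1-\mu>0$, so we stay in $\cP^+$.
\item In case (c), $\beta$ is the boundary of a small tubular neighbourhood of $E_1$.
\end{itemize}

Join the base point of $S^p$ to a point of $\partial D\times D'$ in each $Q_i$, by a path in $\cP^+$ with periods in $\cM^\circ$. Absorbing these paths into the cells gives a map
\[
W'=S^p\vee Q_1\vee\dots\vee Q_N\longrightarrow\cP
\]
that sends $W=S^p\vee\partial Q_1\vee\dots\vee\partial Q_N$ into $\cP^+$. We take all families over $W'$ to be smooth on each summand and constant near the wedge point.

The family $Y_w$, $w\in W'$, is pulled back from the contractible space $W'/S^p$. By Moser's theorem we may view it as a family of compatible complex structures on one symplectic manifold $(Y,\omega)$ of class $\kappa_Y$, constant over $S^p$.

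Since $W$ is compact, we can slightly increase $\lambda_{m+1},\dots,\lambda_n$ and still have K\"ahler forms $\Omega_w$ on $\tilde X_w$ for $w\in W$. Apply Lemma~\ref{lem:balls} over $W$, and extend the resulting K\"ahler forms $\omega_w$ over $W'$. Then apply Moser's theorem along the segments from $\omega$ to $\omega_w$. This last change of trivialization is isotopic to the identity, so it affects no homotopy class below. We obtain:
\begin{itemize}
\item a family $(J_w,x_w)\in\cJ\times Y$ for $w\in W'$;
\item for $w\in W$, disjoint balls in $(Y,\omega)$ of capacities $\lambda_{m+1},\dots,\lambda_n$, on which $J_w$ is standard.
\end{itemize}
The first ball has centre $x_w$ and defines a map $\varphi:W\to\cE$. Let $B$ and $J_0$ be the ball and the structure at the wedge point.

\begin{lem}
Hypothesis (T) holds for every $A_i$ in cases (b) and (c). In case (a) we can arrange (S), with $A_i\cdot\Sigma\ne0$ for all $i$.
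\end{lem}
\begin{proof}
For a torus, $\omega(\pi_2(Y))=\lambda_1\Z$ and $\omega(A_i)<\mu\le\lambda_1$. Also $c_1(A_i)=-1$, and the only $J_0$-curves are exceptional. We use the injection $\pi_1(C_i)\to\pi_1(Y)$.

In case (a), work in the surface over the wedge point, which has no curves. Before applying Lemma~\ref{lem:balls}, choose $\Sigma$ missing the marked points, with $A_i\cdot\Sigma\ne0$ for all $i$. Suppose that (S) fails however small the neighbourhoods in that lemma are. Then there are closed analytic curves in the complements of shrinking neighbourhoods of the marked points. They meet $\Sigma$ and have area at most $\mu$ for the fixed form $\Omega_w$. By Bishop's theorem \cite{Bi}, a subsequence converges to a nonempty analytic curve in the complement of the points. Its closure is a compact curve by the Remmert--Stein theorem, a contradiction.
\end{proof}

\begin{lem}\label{lem:regular}
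A $J_w$-holomorphic map $S\to Y$ of class $A_i$ passes through $x_w$ only when $w$ is the centre of $Q_i$, and it then parametrizes $C_i$. The space of these pointed maps is cut out transversally over $Q_i$.
\end{lem}
\begin{proof}
Such a map forces the period to lie in $H_{\delta_i}$, so $w\in\{0\}\times D'\subset Q_i$. Since $A_i$ is primitive and $A_i^2<0$, the map parametrizes $C_i$. Hence $z=0$.

The index over $Q_i$ is $4=\dim_\R\Aff(\C)$ in case (S), and $0$ in case (T). So it suffices to show that the kernel of the linearization consists of based reparametrizations.

Let $\sigma_u$ be the holomorphic $2$-forms, pulled back to $Y$. The form $v^*\sigma_u$ is bounded by a multiple of $|dv||\bar\partial v|$, so it vanishes to first order along an element of the kernel. Hence so does its integral $\sigma_u\cdot\delta_i$. As $D$ is transverse to $H_{\delta_i}$, this gives $\dot u=0$. The normal component of $\dot v$ is then a holomorphic section of a line bundle of degree $A_i^2<0$, and vanishes. The point constraint gives $\dot z=0$. What remains is an infinitesimal based automorphism of $C_i$.
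\end{proof}

\subsection{Evaluation on Whitehead products}\label{sec:whitehead}

Let $\alpha_i$ and $\beta$ denote the classes of $\partial Q_i$ and $S^p$ in $\pi_*(W)$. Put $d=\dim Q_i=4$ and define
\[
\gamma_{i,0}=\alpha_i,\qquad\gamma_{i,\ell+1}=[\beta,\gamma_{i,\ell}].
\]
Then $\gamma_{i,\ell}$ has degree $k=d-1+\ell(p-1)$. It has a null-homotopy $\Gamma:I^{k+1}\to S^p\vee Q_i$. Lifting $\Gamma$ to the based path space of $S^p\vee Q_i\simeq S^p$ and using excision, we get a class
\[
[Q_i]\times\zeta\in H_{k+1}\bigl((Q_i,\partial Q_i)\times\Omega S^p;\Q\bigr),\qquad\zeta\in H_{\ell(p-1)}(\Omega S^p;\Q)\cong\Q .
\]
For the classical homotopy theory in this subsection, see \cite{Wh}.

\begin{lem}\label{lem:zeta}
The class $\zeta$ is nonzero.
\end{lem}
\begin{proof}
The homotopy fibre $\mathcal F$ of $S^p\vee S^{d-1}\to S^p$ is $S^{d-1}\wedge(\Omega S^p)_+$. Under the suspension isomorphism, $\zeta$ is the Hurewicz image of $\gamma_{i,\ell}\in\pi_k(\mathcal F)$. By the James splitting, $\mathcal F$ is a wedge of spheres, so its Hurewicz map is onto.

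The rational homotopy of $\mathcal F$ is the ideal generated by $\alpha_i$ in the free graded Lie algebra on $\alpha_i$ and $\beta$. In degree $k$ it is spanned by $\gamma_{i,\ell}$ and by Whitehead products of elements of this ideal. The latter have zero Hurewicz image. So the image of $\gamma_{i,\ell}$ is nonzero.
\end{proof}

\begin{prop}\label{prop:independent}
For each $\ell\ge0$, the classes $\varphi_*\gamma_{1,\ell},\dots,\varphi_*\gamma_{N,\ell}$ are linearly independent in $\pi_k(\cE)\otimes\Q$.
\end{prop}
\begin{proof}
Pulling back $(J_w,x_w)$ by the null-homotopy of $\gamma_{j,\ell}$ gives a filling of $\varphi_*\gamma_{j,\ell}$. If $j\ge i$, it has no spheres of area less than $\omega(A_i)$, by (iii) in case (a) and by (T) otherwise. If $j>i$, it has no curves of class $A_i$, so $I_{A_i}(\varphi_*\gamma_{j,\ell})=0$. It therefore suffices to prove that $I_{A_i}(\varphi_*\gamma_{i,\ell})\ne0$.

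Make $\Gamma$ transverse to the centre of $Q_i$. By Lemma~\ref{lem:regular}, the filling is regular and $M$ is the preimage of the centre. The linearized problem is pulled back from that one point, so $M$ has the preimage orientation up to an overall sign. The map $\ev|_M$ factors up to homotopy as
\[
M\longrightarrow\Omega S^p\longrightarrow\cB .
\]
The first arrow sends $[M]$ to $\pm\zeta$. The second sends a loop $c$ to $\beta(c)\cdot v$. Here $v$ is a fixed based map homotopic to a parametrization of $C_i$, and $\Omega Y$ acts by dragging the base point.

\emph{Cases (b) and (c).} Restrict maps to a based circle in $S$ whose image $t$ is nontrivial in $\pi_1(Y)$. We get the map $c\mapsto\beta(c)\,t\,\beta(c)^{-1}$. Lift these paths to the universal cover of $Y$, which is a blowup of $\C^2$ along a discrete set. The two copies of $\beta$ lift to neighbourhoods of two different exceptional curves.

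Contract every exceptional curve except the first of these two. The resulting space is homotopy equivalent to $S^2$. In it the second lift of $\beta$ is null-homotopic. The first is a homotopy equivalence in case (b), and a Hopf map in case (c). So the composite $\Omega S^p\to\Omega S^2$ is injective on rational homology, and $\ev_*[M]\ne0$.

\emph{Case (a).} Write $\delta=\delta_i\in\pi_2(Y)$. The action of $\Omega Y$ on $\cB=\Omega^2Y$ is by $H$-maps. It therefore induces an action of $H_*(\Omega Y;\Q)$ on the indecomposables of the Pontryagin algebra $H_*(\Omega^2Y;\Q)$. In positive degrees these indecomposables are $\pi_{*+2}(Y)\otimes\Q$. The class $\bar\beta\in H_1(\Omega Y)$ adjoint to $\beta$ acts on them by the Whitehead product with $\beta$, up to sign.

The loop of rotations of $v$ represents the composite of $\delta$ with a Hopf map, which is $\pm\frac12[\delta,\delta]$. By Lemma~\ref{lem:zeta}, $\zeta$ maps to a nonzero multiple of $\bar\beta^\ell$. So the indecomposable part of $\ev_*[M\times S^1]$ is a nonzero multiple of
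\begin{equation}\label{eq:bracket}
[\beta,[\beta,\dots,[\beta,[\delta,\delta]]\dots]]\in\pi_{\ell+3}(Y)\otimes\Q,
\end{equation}
with $\ell$ copies of $\beta$.

Since $\beta$ and $\delta$ are independent, Lemma~\ref{lem:plane} gives $f_1,f_2\in\Lambda$ that pair nondegenerately with them and satisfy $f_1^2=f_1\cdot f_2=f_2^2=0$. These three products are the only obstructions to deforming $(f_1,f_2):Y\to\mathbb{CP}^\infty\times\mathbb{CP}^\infty$ into $S^2\vee S^2$. The resulting composite
\[
S^2\vee S^2\xrightarrow{\ \beta\vee\delta\ }Y\longrightarrow S^2\vee S^2
\]
is a rational equivalence. So $\beta$ and $\delta$ generate a free graded Lie algebra. In its tensor algebra, \eqref{eq:bracket} contains the monomial $\beta^\ell\delta^2$ with coefficient $\pm2$, and hence is nonzero. Since $A_i\cdot\Sigma\ne0$, Proposition~\ref{prop:inv} completes the proof.
\end{proof}

\subsection{Passage to the symplectomorphism group}\label{sec:end}

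We use two published results. On a closed symplectic $4$-manifold not diffeomorphic to $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, an exceptional class of minimal area has an embedded $J$-holomorphic representative for every tame $J$ \cite[Lemma~1.2]{Pi}. Suppose that the class $e$ created by blowing up a ball has this property. Then blowing up is a weak equivalence from the group of symplectomorphisms that are $U(2)$-linear near the ball to the group of symplectomorphisms of the blowup that fix $e$ \cite[Lemmas~2.3 and~2.4]{LP}. Consequently:
\begin{itemize}
\item[$(*)$] Consider a bundle over $S^k$, $k\ge2$, of symplectic manifolds with a ball, such that $e$ has minimal area. If its fibrewise blowup is trivial, then so is the bundle together with its ball.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases (a) and (b), and for even $j$ in case (c)]
Blow up all the balls over $W$. By Lemma~\ref{lem:connected} we get a symplectic bundle with fibre $(\tilde X,\tilde\omega)$, and hence homomorphisms
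\[
\partial:\pi_k(W)\longrightarrow\pi_{k-1}(\Symp(\tilde X,\tilde\omega)).
\]
The underlying smooth bundle is the family $\tilde X_w$. It extends over $W'$, where $\gamma_{i,\ell}$ is null-homotopic. Thus $\partial\gamma_{i,\ell}\in K_{k-1}(\tilde X,\tilde\omega)$.

Suppose that $\gamma=\sum c_i\gamma_{i,\ell}$, with $c_i\in\Z$, satisfies $\partial\gamma=0$. We undo the blowups in the order $n,n-1,\dots,m+1$. At stage $l$ the exceptional classes are exactly $e_1,\dots,e_l$. Indeed, distinct exceptional classes are orthogonal on a manifold that is neither rational nor ruled \cite{Mc2}, and $\Lambda$ is even. So $e_l$ has minimal area, and $(*)$ applies at every stage.

At the last stage we find that $S^k\times Y$, with the family of balls $\varphi_*\gamma$, is a trivial bundle of pairs. In other words, $\varphi_*\gamma$ is represented by $b\mapsto g_b(B)$ for a based map $g:S^k\to\Symp(Y)$. The map
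\[
S^k\times S^p\to\cE,\qquad(b,w)\mapsto g_b(\varphi(w)),
\]
shows that the Whitehead product of $\varphi_*\beta$ and $\varphi_*\gamma$ vanishes. That is, $\sum c_i\varphi_*\gamma_{i,\ell+1}=0$. By Proposition~\ref{prop:independent}, all $c_i$ are zero.

Hence $K_j$ contains $\Z^N$ for $j=2+\ell(p-1)$ and every $\ell\ge0$. Since $N$ was arbitrary, these groups have infinite rank.
\end{proof}

\subsection{Odd degrees for equal blowups of a torus}

It remains to treat $X=T^4$ with $n\ge3$ equal sizes and odd $j\ge3$. Take $m=2$ and $p=3$, so that $x=x_3$. Choose $\delta_i$, $A_i$ and $\beta$ as in case (c). We change the cells and the invariant.

\emph{The cells.} At $u=0$, choose a coordinate on the base of the elliptic fibration that vanishes at the image of $x_1$. Take small concentric discs $D'\subset\operatorname{int}D''$ about $0$. Let $x_3=x_3(u,z)$ and $x_2=x_2(u,z')$ lie over $z\in D'$ and $z'\in D''$ when $u=0$. Keep $x_1,x_2,x_3$ apart in the fibre direction, and put the other points over distinct fibres outside $D''$.

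Let $\Delta$ be a $3$-ball in the sphere $\partial(D\times D'')$ whose interior contains $D\times\partial D''$. Set $Q_i=\Delta\times D'$, so that $d=5$. A point of $\partial Q_i$ either has $u\in\partial D$, or lies in $D\times\partial D''\times\partial D'$. At $u=0$ in the latter set, all the points lie over distinct fibres. So we can shrink $D$ as in (i)--(iv). Then $\partial Q_i$ maps to $\cP^+$, and $\kappa_Y$ is K\"ahler over $Q_i$.

The rest of the construction in Section~\ref{sec:families} is unchanged. Curves of class $A_i$ through $x_w$ now occur exactly along the circle
\[
Z=\{u=0,\ z=0,\ z'\in\partial D''\}.
\]
They are regular, by the proof of Lemma~\ref{lem:regular} applied with $z'$ fixed. Lemma~\ref{lem:zeta} holds for $d=5$ with the same proof. Thus $M=\Gamma^{-1}(Z)$ represents $\pm[Z]\times\zeta$ in $H_*(Z\times\Omega S^3;\Q)$, with $\zeta\ne0$. The map $\ev$ factors up to homotopy through $Z\times\Omega S^3$.

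\emph{The invariant.} For each $J\in\cJ$ there is a unique embedded $J$-sphere $E(J)\subset Y$ of class $e_2$ \cite[Lemma~1.2]{Pi}. It is automatically regular, so it varies smoothly with $J$. Since $A_i\cdot e_2=0$, every $J$-holomorphic torus of class $A_i$ misses it.

Let $\hat Y\to Y$ be the cover corresponding to $\pi_1(C_i)$. It is a blowup of $T^2\times\R^2$ along a discrete set. Let $\hat Y_J$ be the complement of the preimage of $E(J)$. The group $H_3(\hat Y_J)$ is freely generated by the $3$-spheres around the removed curves. The classes taking the value $1$ on each of these spheres extend uniquely to a class $\xi$ on the total space of the $\hat Y_J$, because $\cJ$ is contractible.

Consider the open set of pairs $(J,v)$ in which $v$ misses $E(J)$. Lifting $v$ to $\hat Y_J$ and integrating $\xi$ over $S$ defines a class $\psi$ of degree one on this set. In the definition of $I_{A_i}$, cap the Euler class with $\psi$ before pushing it to $\cB$. The proof of Proposition~\ref{prop:inv} gives a homomorphism $I'_{A_i}$ with
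\[
I'_{A_i}(\gamma)=\pm\ev_*(\psi\cap[M])
\]
for regular fillings. The conjugations in that proof do not change $\psi$, since they extend over the cube.

On $M$ the class $\psi$ is pulled back from $Z$. To compute it there, blow down, identify the tori over $Q_i$ linearly, and translate $x_2$ to the origin. As $z'$ runs around $\partial D''$, the fibre through $x_1$ sweeps out the boundary of a region $T^2\times(\text{disc})$ that contains exactly one lift of $x_2$. So $\psi(Z)=\pm1$.

It follows that $I'_{A_i}(\varphi_*\gamma_{i,\ell})$ is, up to sign, the image of $\zeta$ under $c\mapsto\beta(c)\cdot v$. This is nonzero by the argument for case (c) in Proposition~\ref{prop:independent}. Also $I'_{A_i}(\varphi_*\gamma_{j,\ell})=0$ for $j\ne i$, since $M$ is then empty. So Proposition~\ref{prop:independent} holds with $k=4+2\ell$. The argument of Section~\ref{sec:end} now shows that $K_{3+2\ell}$ has infinite rank for every $\ell\ge0$. This completes the proof of Theorem~\ref{thm:main}.\qed

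\begin{thebibliography}{99}
\bibitem{Bi} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964).
\bibitem{BC} F. Bro\'ci\'c and D. Cant, \emph{Parametric Gromov width of Liouville domains}, arXiv:2504.15207.
\bibitem{Br} R. Brussee, \emph{The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. 2 (1996).
\bibitem{Bu} O. Buse, \emph{Relative family Gromov--Witten invariants and symplectomorphisms}, Pacific J. Math. 218 (2005).
\bibitem{CMS} K. Cieliebak, I. Mundet i Riera and D. Salamon, \emph{Equivariant moduli problems, branched manifolds, and the Euler class}, Topology 42 (2003).
\bibitem{DP} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).
\bibitem{Du} Y. Du, \emph{Family Seiberg--Witten equation on K\"ahler surface and $\pi_i(\Symp)$ on multiple-point blow ups of Calabi--Yau surfaces}, arXiv:2412.19375.
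\bibitem{EV} M. Entov and M. Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. 8 (2016).
\bibitem{Go} D. Gottlieb, \emph{Evaluation subgroups of homotopy groups}, Amer. J. Math. 91 (1969).
\bibitem{HV} H. Hofer and C. Viterbo, \emph{The Weinstein conjecture in the presence of holomorphic spheres}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{Ke} J. K\k{e}dra, \emph{Evaluation fibrations and topology of symplectomorphisms}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960).
\bibitem{Kr} P. Kronheimer, \emph{Some non-trivial families of symplectic structures}, preprint, 1998.
\bibitem{LP} F. Lalonde and M. Pinsonnault, \emph{The topology of the space of symplectic balls in rational $4$-manifolds}, Duke Math. J. 122 (2004).
\bibitem{LMS} J. Latschev, D. McDuff and F. Schlenk, \emph{The Gromov width of $4$-dimensional tori}, Geom. Topol. 17 (2013).
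\bibitem{LO} H.-V. L\^e and K. Ono, \emph{Parameterized Gromov--Witten invariants and topology of symplectomorphism groups}, arXiv:0704.3899.
\bibitem{Mc1} D. McDuff, \emph{Examples of symplectic structures}, Invent. Math. 89 (1987).
\bibitem{Mc2} D. McDuff, \emph{Immersed spheres in symplectic $4$-manifolds}, Ann. Inst. Fourier 42 (1992).
\bibitem{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{ME} J. Mu\~noz-Ech\'aniz, \emph{Configurations of Lagrangian spheres in $K3$ surfaces}, arXiv:2507.15039.
\bibitem{Pi} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. 2 (2008).
\bibitem{SS} N. Sheridan and I. Smith, \emph{Symplectic topology of $K3$ surfaces via mirror symmetry}, J. Amer. Math. Soc. 33 (2020).
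\bibitem{Sm1} G. Smirnov, \emph{Symplectic mapping class groups of $K3$ surfaces and Seiberg--Witten invariants}, Geom. Funct. Anal. 32 (2022).
\bibitem{Sm2} G. Smirnov, \emph{Symplectic mapping class groups of blowups of tori}, J. Topol. 16 (2023).
\bibitem{SW} I. Smith and A. Ward, \emph{Mapping-space Gromov--Witten classes and the Fano variety of lines}, arXiv:2611.05324.
\bibitem{Wh} G. W. Whitehead, \emph{Elements of homotopy theory}, Springer, 1978.
\end{thebibliography}

\end{document}
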